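\documentclass[12pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\pmod}[1]{~({\rm mod}\,#1)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Large character sums and zeros of $L$-functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granville and Soundararajan showed that if $\sum_{n\le x}\chi(n)$ is large, then $L(s,\chi)$ has many zeros in certain discs centred on the $1$-line. Their proof rests on Hal\'asz's theorem and on Lipschitz estimates for mean values of multiplicative functions. We give a short, self-contained proof that needs neither, by examining one derivative of $L(s,\chi)$ at one point to the right of the $1$-line. It also gives wider ranges and better constants.
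\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\chi\pmod q$ be a primitive character with $q\ge 3$, and put
\[
S(x,\chi)=\sum_{n\le x}\chi(n).
\]
How long must this sum be before it cancels? For cube-free $q$, Burgess \cite{Bu} proved that $S(x,\chi)=o(x)$ once $x\ge q^{1/4+\epsilon}$, while the Riemann Hypothesis for $L(s,\chi)$ gives the same conclusion as soon as $\log x/\log\log q\to\infty$ (see \cite{GS1}). In \cite{GS}, Granville and Soundararajan showed that a single large value of $S(x,\chi)$ forces many zeros of $L(s,\chi)$ to gather near one point of the $1$-line. The purpose of this paper is to give a simpler proof of their main theorems.

We begin with a sample consequence, which slightly sharpens Corollary 1.1 of \cite{GS}. Zeros are always counted with multiplicity.

\begin{corollary}\label{cor}
Let $\chi\pmod q$ be primitive and quadratic, and let $\epsilon\ge(\log q)^{-\frac13}$. Suppose that $L(s,\chi)$ has fewer than $\epsilon^2(\log q)/1024$ zeros with $\Re s\ge\frac34$ and $|\Im s|\le\frac14$. Then
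\[
S(x,\chi)\ll\frac{x}{(\log x)^{\frac1{24}}}\qquad\text{for all } x\ge q^\epsilon.
\]
\end{corollary}

The main theorem is the following.

\begin{theorem}\label{main1}
There is an absolute constant $c>0$ with the following property. Let $\chi\pmod q$ be primitive, let $\exp(\sqrt{\log q})\le x\le q$, and suppose that $|S(x,\chi)|=x/N$ with $1\le N\le\sqrt{\log x}$. Then there is a real number $\phi$ with $|\phi|\le cN$ such that, for every $L$ with $c\log(2N)\le L\le(\log x)/2$, the disc
\[
\Big\{s:\ |s-(1+i\phi)|<L\frac{\log q}{(\log x)^2}\Big\}
\]
contains at least $L/128$ non-trivial zeros of $L(s,\chi)$.
\end{theorem}

For characters of small order, the disc may be centred at $1$.

\begin{theorem}\label{main2}
There is an absolute constant $c>0$ with the following property. Let $\chi$, $x$ and $N$ be as in Theorem \ref{main1}, and let $k$ be the order of $\chi$. Then, for every $L$ with $(cN)^{2k^2}\le L\le(\log x)/2$, the disc
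\[
\Big\{s:\ |s-1|<L\frac{\log q}{(\log x)^2}\Big\}
\]
contains at least $L/256$ non-trivial zeros of $L(s,\chi)$.
\end{theorem}

These statements contain Theorems 1.3 and 1.4 of \cite{GS}. There it is assumed that $x\le\sqrt q$ and $N\le(\log x)^{1/100}$, the first theorem requires $L\ge cN^6$, and the numbers of zeros found are $L/360$ and $L/400$.

The proof in \cite{GS} imports three results from \cite{GSDecay}: a quantitative form of Hal\'asz's theorem, a formula comparing the mean values of $\chi(n)$ and $\chi(n)n^{-i\phi}$, and a Lipschitz estimate showing that the latter mean value varies slowly. These are fed into a Gaussian transform to produce, for each $L$, a large value of $L(s,\chi)$ inside the critical strip. Dong, Wang, Wang and Zhang \cite{DWWZ} take the same route for $\sum_{n\le x}n^{it}$. Kerr, Klurman and Thorner \cite{KKT} extend the three mean value results to a wide class of $L$-functions, and combine them with a hybrid Euler--Hadamard product. In a narrower range of $x$ they obtain smaller discs, a refinement that we do not recover.

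Our proof uses none of the three mean value results, and has no integral of $L(s,\chi)$ along a line in the critical strip. Take an integer $m$ of size about $\log(2N)$, and put $r=m/\log x$. The weight $(\log n)^mn^{-r}$ is stationary at $n=x$, so a large value of $S(x,\chi)$ makes $L^{(m)}(s,\chi)$ large on average on the line $\Re s=1+r$. Comparison with $\zeta(s)$ then yields a point $1+r+i\phi$ where $L^{(m)}/L$ is large. By Cauchy's inequality, applied to the Hadamard product centred at that point, there must be zeros nearby. This is done only once, and an elementary inequality transfers the conclusion to discs of all larger radii.

Several of the devices are borrowed. Writing $L'=L\cdot(L'/L)$ and estimating the factors in mean, with the help of a fractional power of the Euler product, goes back to Hal\'asz \cite{Ha}. The majorant principle in Lemma \ref{mean} is that of Wirsing and Montgomery (see Chapter 7 of \cite{Mo}). High derivatives to the right of the $1$-line are familiar from Tur\'an's method of detecting zeros, as in Gallagher \cite{Ga}. They are also central to the work of Koukoulopoulos \cite{Ko}, where mean square bounds for $\zeta^{(m)}/\zeta$ appear. From \cite{GS} we take the sum over zeros in Lemma \ref{had} (compare their Lemma 3.1), the way distant zeros are discarded in Section 4, and the idea of confining $\phi$ by taking $k$-th powers. All of these are proved below in the form we need. What seems to be new is the use of $L^{(m)}/L$ in place of the Lipschitz estimate, together with the change of scale in Proposition \ref{prop}.

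A zero-free half-plane for all Dirichlet $L$-functions \cite{OAI}, and then the Generalized Riemann Hypothesis \cite{Al}, have recently been announced. By standard arguments, either statement implies that the hypothesis of Theorem \ref{main1} cannot hold for large $q$. Those results lie far deeper than the theorem, and we make no use of them. We need only textbook facts about $\zeta(s)$ and $L(s,\chi)$, which may be found in \cite{Dav} and are recalled where they are used.

\section{Mean values of Dirichlet series}

\noindent This section contains two simple estimates for integrals over a vertical segment. All implied constants are absolute. The first estimate is a smoothed form of Perron's formula.

\begin{lemma}\label{perron}
Suppose that $|a_n|\le1$ and $\sum_n|a_n|/n<\infty$, and put $A(s)=\sum_na_nn^{-s}$. Then, for $1\le T\le x$,
\[
\frac1x\sum_{n\le x}a_n\ll\int_{-T}^T|A(1+it)|\frac{dt}{1+|t|}+\frac1T.
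\]
\end{lemma}

\begin{proof}
The function $g(u)=e^{-u}\sum_{n\le e^u}a_n$ is integrable, and $\int g(u)e^{-itu}du=A(1+it)/(1+it)$. Since $|a_n|\le1$, we have $|g|\le 1$ and $g(\log x+v)=g(\log x)+O(|v|+1/x)$ for all real $v$. Fix a smooth function $\psi$ supported in $[-1,1]$ with $\psi(0)=1$. Then $K(v)=\frac1{2\pi}\int\psi(t)e^{-itv}dt$ decays rapidly and has integral $1$, so that
\[
\frac1{2\pi}\int_{-T}^T\psi\Big(\frac tT\Big)\frac{A(1+it)}{1+it}x^{it}\,dt
=\int_{-\infty}^\infty g\Big(\log x+\frac vT\Big)K(v)\,dv=g(\log x)+O\Big(\frac1T\Big).\qedhere
\]
\end{proof}

Recall that $\zeta(s)-1/(s-1)$ is entire, and that $\zeta(s)$ has no zeros with $\Re s\ge1$. Hence, for $1<\Re s\le2$ and $|\Im s|\le1$, and uniformly in $m\ge1$,
\begin{equation}\label{zeta}
|\zeta(s)|\asymp\frac1{|s-1|},\qquad\frac{\zeta^{(m)}(s)}{m!}\ll\frac1{|s-1|^{m+1}}.
\end{equation}
For the second bound, apply Cauchy's inequality to $\zeta(s)-1/(s-1)$ on a circle of radius $2$.

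Given an integer $m\ge1$ and a real number $0<r\le1$, define
\begin{equation}\label{FG}
F(t)=rL(1+r+it,\chi),\qquad G(t)=\frac{r^m}{m!}\,\frac{L^{(m)}}{L}(1+r+it,\chi).
\end{equation}

\begin{lemma}\label{mean}
Uniformly in $\chi$, $m$, $r$ and $T\ge2$, we have
\[
\int_{-T}^T\big(|F(t)|^{\frac{10}9}+|G(t)|^2\big)\frac{dt}{1+|t|}\ll r\log T.
\]
\end{lemma}

\begin{proof}
If $|a_n|\le b_n$ and $\sum_n b_n<\infty$, then for any integer $j$
\begin{equation}\label{major}
\int_{j-\frac12}^{j+\frac12}\Big|\sum_n\frac{a_n}{n^{it}}\Big|^2dt
\le2\int_{-1}^1(1-|t|)\Big|\sum_n\frac{a_nn^{-ij}}{n^{it}}\Big|^2dt
\le2\int_{-1}^1(1-|t|)\Big|\sum_n\frac{b_n}{n^{it}}\Big|^2dt.
\end{equation}
To see the last step, expand the squares and note that $\int_{-1}^1(1-|t|)e^{ity}dt\ge0$ for all real $y$.

The Dirichlet series $\zeta^{5/9}=\exp(\frac59\log\zeta)$ has non-negative coefficients. So does $D_m=(-1)^m\zeta^{(m)}/\zeta$, by induction, since $D_1=\sum\Lambda(n)n^{-s}$ and $D_{m+1}=-D_m'+D_1D_m$. As $\chi$ is completely multiplicative, multiplying the $n$-th coefficients by $\chi(n)$ turns these two series into $L^{5/9}$ and $(-1)^mL^{(m)}/L$. Therefore \eqref{major} and \eqref{zeta} give
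\[
\int_{j-\frac12}^{j+\frac12}\big(|F(t)|^{\frac{10}9}+|G(t)|^2\big)dt
\ll\int_{-1}^1\Big(\Big|\frac r{r+it}\Big|^{\frac{10}9}+\Big|\frac r{r+it}\Big|^{2m}\Big)dt\ll r.
\]
Divide by $1+|j|$ and sum over $|j|\le T+1$.
\end{proof}

Any exponent strictly between $1$ and $2$ could replace $\frac{10}9$ in the proof of Theorem \ref{main1}. We take it close to $1$ for the sake of Theorem \ref{main2}.

\section{Large character sums, large derivatives, and zeros}

\noindent Throughout this section $|S(x,\chi)|=x/N$ with $1\le N\le\sqrt{\log x}$. Let $C$ be a large absolute constant, on which the implied constants in this section do not depend. Put
\[
m=\lceil C\log(2N)\rceil,\qquad r=\frac m{\log x},\qquad\delta=\frac1{Nm^2},
\]
and let $F$ and $G$ be as in \eqref{FG}. We assume that $x$ is large in terms of $C$, so that $r\le1/(2N)$. Our first task is to find $\phi$.

\begin{lemma}\label{point}
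There is a real number $\phi\ll N$ with $|F(\phi)|\ge\delta^{9/4}$ and $|G(\phi)|\ge\delta^{5/4}$.
\end{lemma}

\begin{proof}
Take $a_n=\chi(n)w(n)$ in Lemma \ref{perron}, where, writing $u=\log n/\log x$,
\[
w(n)=\Big(\frac{\log n}{\log x}\Big)^m\Big(\frac xn\Big)^r=(ue^{1-u})^m.
\]
We have $0\le w(n)\le1$ for all $n$, and if $n\le x$ then $1-w(n)\le1-u^m\le m(1-u)=r\log(x/n)$. Since $\sum_{n\le x}\log(x/n)\le x$, it follows that
\[
\frac1x\Big|\sum_{n\le x}a_n\Big|\ge\frac1N-r\ge\frac1{2N}.
\]
Moreover, by Stirling's formula,
\[
|A(1+it)|=\frac{e^m}{(\log x)^m}|L^{(m)}(1+r+it,\chi)|=\frac{e^mm!}{m^m}\,\frac{|F(t)G(t)|}r\ll\frac{\sqrt m}r|F(t)G(t)|.
\]
So, if $T$ is a sufficiently large absolute constant times $N$, Lemma \ref{perron} gives
\[
\int_{-T}^T|F(t)G(t)|\frac{dt}{1+|t|}\gg\frac r{N\sqrt m}.
\]
On the other hand $\log T\ll m$, and Lemma \ref{mean} gives
\[
\int_{-T}^T\delta\big(|F(t)|^{\frac{10}9}+|G(t)|^2\big)\frac{dt}{1+|t|}\ll\frac r{Nm}.
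\]
When $C$ is large the first integral exceeds the second, and so at some $\phi\in[-T,T]$ we have
\[
|FG|>\delta\big(|F|^{\frac{10}9}+|G|^2\big).
\]
At this point $|G|\ge\delta|F|^{1/9}$ and $|F|\ge\delta|G|$. Thus $|F|^{8/9}\ge\delta^2$, and both bounds follow.
\end{proof}

Next we bound $G$ in terms of the zeros. Unless otherwise indicated, $\rho$ runs over all the zeros of $L(s,\chi)$, the trivial ones included. Since $L(s,\chi)$ is entire of order one, Hadamard's theorem gives, for $\Re s>1$ and all complex $z$,
\begin{equation}\label{product}
\frac{L(s+z,\chi)}{L(s,\chi)}=\exp\Big(z\frac{L'}L(s,\chi)\Big)\prod_\rho\Big(1+\frac z{s-\rho}\Big)e^{-z/(s-\rho)}.
\end{equation}
We shall also use the trivial bound
\begin{equation}\label{trivial}
\Big|\frac{L'}L(1+a+it,\chi)\Big|\le\sum_n\frac{\Lambda(n)}{n^{1+a}}\ll\frac1a\qquad(a>0).
\end{equation}

\begin{lemma}\label{had}
For every real $t$,
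\[
G(t)\ll2^{-m}\exp\Big(\sum_\rho\frac{2r^2}{|1+r+it-\rho|^2}\Big).
\]
\end{lemma}

\begin{proof}
For any complex $y$ we have $|(1+y)e^{-y}|^2=(1+2\Re y+|y|^2)e^{-2\Re y}\le e^{|y|^2}$. Take $s=1+r+it$ in \eqref{product}. By this inequality and \eqref{trivial}, the right side is $\ll\exp(\sum_\rho2r^2/|s-\rho|^2)$ on the circle $|z|=2r$. The coefficient of $z^m$ on the left side is $G(t)/r^m$, and Cauchy's inequality completes the proof.
\end{proof}

Together, the two lemmas give information about the zeros at the scale $r$. We now pass to any larger scale, keeping the same $\phi$.

\begin{proposition}\label{prop}
Let $\phi$ be as in Lemma \ref{point}. Then, for every $\lambda\ge r$,
\[
\sum_\rho\min\Big(\frac1\lambda,\frac\lambda{|1+i\phi-\rho|^2}\Big)\ge\frac{\log x}4.
\]
\end{proposition}

\begin{proof}
Write $v=v_\rho=1+i\phi-\rho$, so that $\Re v\ge0$. By Lemmas \ref{point} and \ref{had},
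\[
\sum_\rho\frac{2r^2}{|v+r|^2}\ge m\log2-\frac54\log(Nm^2)-O(1)\ge\frac{2m}3,
\]
since $\log2>\frac23$ and $C$ is large. In other words, $\sum_\rho r/|v+r|^2\ge(\log x)/3$. Now observe that
\begin{equation}\label{scale}
\frac r{|v+r|^2}-\Re\Big(\frac1{v+r}-\frac1{v+\lambda}\Big)\le\min\Big(\frac1\lambda,\frac\lambda{|v|^2}\Big).
\end{equation}
Indeed, the left side is at most $\Re\frac1{v+\lambda}\le\frac1\lambda$, and by the triangle inequality it is also at most $\frac r{|v|^2}+\frac{\lambda-r}{|v|^2}$. By logarithmic differentiation of \eqref{product}, and then \eqref{trivial},
\[
\sum_\rho\Big(\frac1{v+r}-\frac1{v+\lambda}\Big)=\frac{L'}L(1+r+i\phi,\chi)-\frac{L'}L(1+\lambda+i\phi,\chi)\ll\frac1r=\frac{\log x}m.
\]
Summing \eqref{scale} over $\rho$, we find that the sum in the proposition is at least $(\frac13-O(\frac1m))\log x$, which suffices when $C$ is large.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2} and of Corollary \ref{cor}}

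\noindent The constant $C$ is now fixed, and $c$ will be large in terms of it. In both theorems we may assume that the range for $L$ is not empty. Then $L$, $x$ and $q$ are all large, and Section 3 applies. Let $\phi$ be given by Lemma \ref{point}; it does not depend on $L$. We continue to write $v=1+i\phi-\rho$, and put $R=L(\log q)/(\log x)^2$. Our assumptions on $x$ and $L$ give
\begin{equation}\label{R}
\frac L{\log q}\le\frac L{\log x}\le R\le L\le\log q.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $Z$ be the number of non-trivial zeros with $|v|<R$. To handle the remaining zeros we use the classical formula (see Chapter 12 of \cite{Dav})
\[
\sum_{\rho\text{ non-trivial}}\Re\frac1{s-\rho}=\frac12\log\frac q\pi+\frac12\Re\frac{\Gamma'}\Gamma\Big(\frac{s+\mathfrak a}2\Big)+\Re\frac{L'}L(s,\chi),
\]
where $\mathfrak a=(1-\chi(-1))/2$. Take $s=1+R+i\phi$. By Stirling's formula, \eqref{trivial} and \eqref{R}, the right side is
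\[
\frac12\log q+O\Big(\log\log q+\frac{\log q}L\Big)\le\frac23\log q.
\]
If $|v|\ge R$, then $|v+R|^2\le2|v|^2+2R\Re v\le2|v|^2\Re(v+R)/R$. Hence
\[
\sum_{\substack{\rho\text{ non-trivial}\\|v|\ge R}}\frac1{|v|^2}\le\frac2R\sum_{\rho\text{ non-trivial}}\Re\frac1{v+R}\le\frac{4\log q}{3R}=\frac{4(\log x)^2}{3L}.
\]
The trivial zeros are simple and lie at non-positive integers, so the sum of $|v|^{-2}$ over them is at most $\zeta(2)\le2(\log x)^2/(3L)$. Proposition \ref{prop} therefore shows that
\[
\frac Z\lambda+\frac{2\lambda(\log x)^2}L\ge\frac{\log x}4\qquad\text{for all }\lambda\ge r.
\]
Since $L\ge c\log(2N)\ge16m$, we may take $\lambda=L/(16\log x)$. This gives $Z\ge\lambda(\log x)/8=L/128$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $\tau=\min(1,k|\phi|)$. We shall use the lower bound for $|F(\phi)|$ to show that
\begin{equation}\label{tau}
\tau\log x\le(cN)^{2k^2}.
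\end{equation}
Granting this, we have $\tau\le L/\log x\le\frac12$. So $\tau=k|\phi|$, and $|\phi|\le R/2$ by \eqref{R}, since $k\ge 2$. The disc $|s-1|<R$ then contains the disc of Theorem \ref{main1} with parameter $L/2$, and hence at least $L/256$ non-trivial zeros.

If $\tau<r$, then $\tau\log x<m$ and \eqref{tau} is clear. So suppose that $\tau\ge r$. We claim that, for every $n$,
\begin{equation}\label{trig}
k^2\big(1-\Re(\chi(n)n^{-i\phi})\big)\ge\frac76-\frac32\cos(k\phi\log n).
\end{equation}
If $\chi(n)=0$, this holds because $k^2\ge4$. Otherwise, let $\alpha\in[0,\pi]$ be the distance from $k\phi\log n$ to $2\pi\mathbb Z$. Since $\chi(n)^k=1$, the argument of $\chi(n)n^{-i\phi}$ is at least $\alpha/k$ in absolute value. Using the concavity of the sine, we see that the left side of \eqref{trig} is at least
\[
2\Big(k\sin\frac\alpha{2k}\Big)^2\ge2\Big(2\sin\frac\alpha4\Big)^2=4-4\cos\frac\alpha2=\frac76-\frac32\cos\alpha+3\Big(\cos\frac\alpha2-\frac23\Big)^2,
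\]
which proves the claim.

We sum \eqref{trig} over $n\ge2$ with the weights $b_n=\Lambda(n)(n^{-r}-n^{-\tau})/(n\log n)\ge0$. Dropping the term $n^{-\tau}$, and then using Lemma \ref{point} and $m\ll\log(2N)$, we find that
\[
\sum_nb_n\big(1-\Re(\chi(n)n^{-i\phi})\big)\le\log\frac{\zeta(1+r)}{|L(1+r+i\phi,\chi)|}\le\frac94\log N+O(\log\log(3N)).
\]
Further,
\begin{gather*}
\sum_nb_n=\log\frac{\zeta(1+r)}{\zeta(1+\tau)}=\log\frac\tau r+O(1)=\log(\tau\log x)+O(\log\log(3N)),\\
\sum_nb_n\cos(k\phi\log n)=\log\Big|\frac{\zeta(1+r+ik\phi)}{\zeta(1+\tau+ik\phi)}\Big|\le\log\log(3kN)+O(1).
\end{gather*}
To check the last bound, note that if $k|\phi|\le1$ then both values of $\zeta$ have size $\asymp1/\tau$, by \eqref{zeta}. If $k|\phi|>1$ then $\tau=1$, and we use the standard bounds $|\zeta(2+it)|\gg1$ and $\zeta(\sigma+it)\ll\log(2+|t|)$, valid for $\sigma>1$ and $|t|\ge1$. Combining the three estimates, we obtain
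\[
\log(\tau\log x)\le\frac67\cdot\frac94\,k^2\log N+O\big(k^2\log\log(3N)\big).
\]
Since $\frac67\cdot\frac94=\frac{27}{14}<2$, this gives \eqref{tau} when $c$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $x>q$ the P\'olya--Vinogradov bound $S(x,\chi)\ll\sqrt q\log q$ is enough. So let $q^\epsilon\le x\le q$, in which case $\epsilon\le1$ and $\log x\ge\sqrt{\log q}$. We may assume that $|S(x,\chi)|=x/N$ with $1\le N\le\sqrt{\log x}$. Take $L=\epsilon^2(\log q)/4$, so that $\frac14(\log x)^{1/3}\le L\le\frac14\log x$. The disc in Theorem \ref{main2} has radius at most $\frac14$, and by hypothesis it contains fewer than $L/256$ zeros. Hence $L<(cN)^8$, and so $N\gg(\log x)^{1/24}$.
\end{proof}

\end{document}
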